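# A short proof of the vanishing-ridge risk formula for Gaussian designs with a variance profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ye, Laha and Austern found deterministic equivalents for the bias and variance of ridge regression with a Gaussian variance-profile design and a vanishing penalty. Their proof goes through a local law. We give a short real-variable proof that uses only Gaussian integration by parts, the Poincaré inequality and Gaussian concentration. A one-line inequality in $\ell^1$ replaces the stability theory of the Dyson equation. The proof also removes three hypotheses and allows smaller penalties. A final section gives a short proof of their two theorems relating bias and variance to maximum matchings.

## 1. The theorem

Let $S$ be a nonnegative $n\times p$ matrix and put $N=n+p$. The design is $X=\sqrt n\,Y$, where $Y$ has independent entries $Y_{ij}\sim\mathcal N(0,S_{ij})$. For $\lambda>0$ put
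$$
W=Y^\top Y,\qquad \Sigma=\mathbb EW=\operatorname{diag}\Big(\sum_iS_{ij}\Big)_{j\le p},\qquad Q_\lambda=\lambda(W+\lambda I)^{-1}.
$$
For a deterministic signal $\beta$ and noise variance $\sigma^2$, the bias and variance of ridge regression are
$$
R_B=\beta^\top Q_\lambda\Sigma Q_\lambda\beta,\qquad R_V=\frac{\sigma^2}{n}\operatorname{Tr}\big(\Sigma W(W+\lambda I)^{-2}\big).
$$
Let $r=r(\lambda)$ be the positive solution of
$$
1=r_j+\sum_{i}\frac{S_{ij}r_j}{\lambda+(Sr)_i},\qquad 1\le j\le p. \tag{1}
$$
Define
$$
A=\operatorname{diag}(r)^{-1}-\operatorname{diag}(r)\,S^\top\operatorname{diag}(\lambda\mathbf 1+Sr)^{-2}S,
$$
$$
\bar R_B=\sum_j\beta_j^2\,(A^{-1}\Sigma r)_j,\qquad \bar R_V=\frac{\sigma^2}{n}\sum_j\Sigma_{jj}\,r_j'(\lambda).
$$

### Previous results

The main theorem of Huang, Ye, Laha and Austern [1, Theorem 3] makes four assumptions:

1. $S_{ij}\le s/N$ for a constant $s$.
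2. All entries of some fixed powers of $SS^\top$ and $S^\top S$ are at least a positive constant times $1/N$.
3. $p/n\to\gamma\in(0,\infty)$.
4. $\|\beta\|$ is fixed and $\|\beta\|_1\le n^{1/4-\delta}$ for some $\delta>0$.

It states that there is $\alpha_*>0$ such that $R_B-\bar R_B\to0$ and $R_V-\bar R_V\to0$ almost surely, whenever $n^{-\alpha}<\lambda_n<\lambda_0<1$ with $\alpha<\alpha_*$. Their argument gives a value $\alpha_*<1/12$.

The only previous proof I know is in Appendices C and D of [1]. It re-derives the local law of Alt, Erdős and Krüger [2] with explicit dependence on the spectral parameter, using the theory of quadratic vector equations [3].

Deterministic equivalents for variance profiles at a fixed spectral parameter appear in Hachem, Loubaton and Najim [4]. Bigot, Dabo and Male [5] obtain the ridge risk for a random signal, and its ridgeless limit for profiles bounded below. Bao, Han and Xu [6] describe the ridge estimator through approximate message passing. Louart [7] treats both risk terms for much more general independent rows, with $\lambda$ in a fixed compact subset of $(0,\infty)$. His proof uses leave-one-out identities, a fixed-point equation with complex matrix parameters, and Cauchy's formula.

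### What is new

**Theorem 1.** *For every $S\ge0$ and $\lambda>0$, equation (1) has exactly one positive solution. It is $C^1$ in $\lambda$, and $A$ is invertible.*

*Let $s>0$, and suppose that $S_{ij}\le s/N$ for all $i,j$ and $\lambda\ge4s/N$. For every $\beta$ and $\xi\ge0$, with probability at least $1-4e^{-\xi^2/2}$,*
$$
|R_B-\bar R_B|\le s\|\beta\|^2\sqrt{\frac{s}{N\lambda}}\,\Big(8\sqrt{1+s/\lambda}+2\xi\Big),
\qquad
|R_V-\bar R_V|\le\frac{\sigma^2s}{\lambda}\sqrt{\frac{s}{N\lambda}}\,(8+2\xi).
$$
*In particular, if $s,\sigma,\|\beta\|$ are bounded and $\lambda_n\ge n^{-\alpha}$ for some $0<\alpha<1/3$, then both differences tend to zero almost surely.*

So the theorem of [1] holds with $\alpha_*=1/3$, without assumptions 2 and 3, and without the bound on $\|\beta\|_1$. That bound excludes the flat signal $\mathbf 1/\sqrt p$ used in the simulations of [1], which Theorem 1 covers. Like the theorem of [1], Theorem 1 concerns Gaussian entries. I do not treat the non-Gaussian extension mentioned in a remark there.

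The main contribution is the proof, all of which is in Section 2.

| Task | In [1] | Here |
|---|---|---|
| Approximate equation | Resolvent minors and large deviations | One integration by parts (Lemma 2) |
| Stability | Perron–Frobenius bound, local perturbation theorem, continuity bootstrap | One global inequality (Lemma 3) |
| Existence and derivatives of the solution | Theory from [3], three implicit differentiations, a net, Cauchy's formula | Inherited from the random matrix (Lemma 4) |
| Off-diagonal terms in the bias | Off-diagonal local law and the bound on $\|\beta\|_1$ | Mean zero by symmetry |

Several ideas are borrowed. Writing the risks as derivatives of resolvents follows [8] and [1]. Combining integration by parts with the Poincaré inequality is the method of [9, 10]. Enlarging a Gaussian matrix to reach its deterministic limit is standard in free probability [10, 11]. The sign test in Lemma 3 is the $L^1$-contraction argument from semilinear elliptic equations [12].

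## 2. Proof of Theorem 1

We use three standard facts. If $Z$ is a standard Gaussian vector and $f$ is smooth with $\|\nabla f\|\le L$, then
$$
\mathbb E[Z_kf]=\mathbb E[\partial_kf],\qquad \operatorname{Var}f\le\mathbb E\|\nabla f\|^2,\qquad \mathbb P(|f-\mathbb Ef|>L\xi)\le2e^{-\xi^2/2}.
$$
These are integration by parts, the Poincaré inequality [13, Theorem 3.20] and Gaussian concentration [13, Theorem 5.6]. Unmarked norms are Euclidean or operator norms.

### 2.1 A real linearization

Let $a,b$ range over the disjoint union of the $n$ row indices $i$ and the $p$ column indices $j$. Put
$$
K=\frac1{\sqrt\lambda}\begin{pmatrix}0&Y\\-Y^\top&0\end{pmatrix},\qquad
V=\frac1\lambda\begin{pmatrix}0&S\\S^\top&0\end{pmatrix}.
$$
Then $K$ is antisymmetric and $\operatorname{Var}K_{ab}=V_{ab}$. Let $v>0$ be any upper bound on the entries of $V$.

Fix a diagonal matrix $H$ with entries in $[0,1]$. For $t\ge0$ define
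$$
D=I+tH,\qquad G=(D+K)^{-1},\qquad g_a=\mathbb EG_{aa},\qquad F_a(x)=x_a\big(D_{aa}+(Vx)_a\big).
$$
Dots denote derivatives in $t$.

By antisymmetry, $w^\top(D\pm K)w\ge\|w\|^2$ for all $w$. So $G$ exists, and taking $w=Gu$ or $w=G^\top u$ gives
$$
\|Gu\|^2\le u^\top Gu,\qquad \|G^\top u\|^2\le u^\top Gu. \tag{2}
$$
Hence $\|G\|\le1$ and $0<G_{aa}\le1$. Since $\dot G=-GHG$ and $\ddot G=2GHGHG$, we also have $|\ddot g_a|\le2$.

Write $Y_{ij}=\sqrt{S_{ij}}\,Z_{ij}$ with $Z$ standard Gaussian. When $Z$ varies,
$$
dG=-G\,(dK)\,G,\qquad \|dK\|=\lambda^{-1/2}\|dY\|\le\sqrt v\,\|dZ\|_F.
$$
By (2), $|dG_{aa}|\le\|G^\top e_a\|\,\|dK\|\,\|Ge_a\|\le G_{aa}\|dK\|$. Also $\|d(GHG)\|\le2\|dK\|$. The gradients in $Z$ therefore satisfy
$$
\|\nabla G_{aa}\|\le\sqrt v\,G_{aa},\qquad \|\nabla(u^\top\dot Gu)\|\le2\sqrt v\,\|u\|^2. \tag{3}
$$

### 2.2 Three lemmas

**Lemma 2 (approximate equation).** *If $v\le1/4$, then $|F_a(g)-1|\le4v$ for all $a$ and all $t\ge0$.*

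*Proof.* The Poincaré inequality and (3) give $\operatorname{Var}G_{aa}\le v(\operatorname{Var}G_{aa}+g_a^2)$. Thus $\operatorname{Var}G_{aa}\le2vg_a^2$.

The $(a,a)$ entry of $(D+K)G=I$ reads $1=D_{aa}G_{aa}+\sum_bK_{ab}G_{ba}$. Since $K_{ba}=-K_{ab}$, we have $\partial G_{ba}/\partial K_{ab}=G_{aa}G_{bb}-G_{ba}^2$. Taking expectations and integrating by parts gives
$$
1-F_a(g)=\sum_bV_{ab}\operatorname{Cov}(G_{aa},G_{bb})-\sum_bV_{ab}\,\mathbb EG_{ba}^2 .
$$
By Cauchy–Schwarz, the first sum is at most $2v\,g_a(Vg)_a$ in absolute value. By (2), the second is at most $v\,\mathbb E\|Ge_a\|^2\le vg_a$. So $|1-F_a(g)|\le2vF_a(g)$. This forces $F_a(g)\le2$, and the claim follows. ∎

**Lemma 3 (stability).** *For all $x,y\in[0,\infty)^N$, we have $\|x-y\|_1\le\|F(x)-F(y)\|_1$.*

*Proof.* Let $\varepsilon_a=1$ if $x_a\ge y_a$, and $\varepsilon_a=-1$ otherwise. Since $V$ is symmetric,
$$
\sum_a\varepsilon_a\big(F_a(x)-F_a(y)\big)=\sum_aD_{aa}|x_a-y_a|+\frac12\sum_{a,b}V_{ab}(\varepsilon_a+\varepsilon_b)(x_ax_b-y_ay_b).
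$$
A term of the last sum vanishes if $\varepsilon_a\ne\varepsilon_b$ and is nonnegative if $\varepsilon_a=\varepsilon_b$. As $D_{aa}\ge1$, the right side is at least $\|x-y\|_1$. ∎

**Lemma 4 (the solution and its derivative).** *For each $t\ge0$, the equation $F(m)=\mathbf 1$ has exactly one positive solution $m$, and $m$ is $C^1$ in $t$. If $v\le1/4$, then*
$$
\|\dot g-\dot m\|_1\le8N\sqrt v,\qquad \|\dot g-\dot m\|_\infty\le8\sqrt{v(1+Nv)}. \tag{4}
$$

*Proof.* We use Landau's inequality, which holds in any norm:

> If $\|f\|\le\eta$ on $[0,\infty)$ and $\dot f$ is $L$-Lipschitz, then $\|\dot f\|\le2\sqrt{\eta L}$.

Indeed, Taylor's formula gives $\|\dot f(t)\|\le2\eta/\tau+L\tau/2$ for every $\tau>0$, and we minimize over $\tau$.

*Existence.* Replace each index $a$ by $k$ copies, all with the same $H_{aa}$. Replace each $S_{ij}$ by a $k\times k$ block with entries $S_{ij}/k$. In this larger Gaussian model, the copies of $a$ have the same expected diagonal entry $g_a^{(k)}$ by symmetry. Summing over copies cancels the factor $1/k$, so Lemma 2 for the larger model reads
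$$
|F_a(g^{(k)})-1|\le4v/k\qquad(k\ge4v),
$$
with the original map $F$.

By Lemma 3, the sequence $g^{(k)}$ is Cauchy, uniformly in $t$. Its limit $m\in[0,1]^N$ solves $F(m)=\mathbf 1$, so it is positive. It is unique by Lemma 3. Since $|\ddot g_a^{(k)}|\le2$, Landau's inequality shows that $\dot g^{(k)}$ is also uniformly Cauchy. Thus $m$ is $C^1$ and each $\dot m_a$ is $2$-Lipschitz.

*Error bounds.* Let $v\le1/4$. Lemmas 2 and 3 give $\|g-m\|_1\le4Nv$. From $F_a(m)=1$ we have the identity
$$
m_a-g_a=m_a\big(1-F_a(g)\big)+g_am_a\big(V(g-m)\big)_a .
$$
Hence $\|g-m\|_\infty\le4v+v\|g-m\|_1\le4v(1+Nv)$. Both bounds hold for all $t\ge0$. Apply Landau's inequality to $g-m$, with $L=4N$ in $\ell^1$ and $L=4$ in $\ell^\infty$. This gives (4). ∎

### 2.3 The two risks

Suppose that $D=\operatorname{diag}(cI_n,D_2)$ for a scalar $c$. By the Schur complement formula, the lower right block of $G$ is
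$$
\big(D_2+W/(c\lambda)\big)^{-1}. \tag{5}
$$
The row equations $F_i(m)=1$ say that $m_i=\lambda/(c\lambda+\sum_lS_{il}m_l)$. Substituting them into the column equations gives the equivalent system
$$
\frac1{m_j}=D_{jj}+\sum_i\frac{S_{ij}}{c\lambda+\sum_lS_{il}m_l}. \tag{6}
$$
At $t=0$ this is (1). So by Lemma 4, equation (1) has exactly one positive solution.

Now let $s>0$ satisfy $S_{ij}\le s/N$, and take $v=s/(N\lambda)$. The hypothesis $\lambda\ge4s/N$ means $v\le1/4$. We need it only when we invoke (4).

**Variance.** Take $H=\operatorname{diag}(I_n,0)$. Then (5) equals $Q_{(1+t)\lambda}$, whose derivative at $t=0$ is $\lambda W(W+\lambda I)^{-2}$. By (6), $m_j=r_j((1+t)\lambda)$, and in particular $r$ is $C^1$. At $t=0$ we therefore have
$$
R_V=\sigma^2\sum_j\frac{\Sigma_{jj}}{n\lambda}\,\dot G_{jj},\qquad
\bar R_V=\sigma^2\sum_j\frac{\Sigma_{jj}}{n\lambda}\,\dot m_j .
$$
Since $\Sigma_{jj}/(n\lambda)\le v$, the bounds (4) and (3) give
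$$
|\mathbb ER_V-\bar R_V|\le8\sigma^2Nv^{3/2},\qquad \|\nabla R_V\|\le2\sigma^2Nv^{3/2}. \tag{7}
$$

**Bias.** Take $H=\operatorname{diag}(0,\Sigma/s)$ and evaluate derivatives at $t=0$. The lower right block of $\dot G=-GHG$ is $-Q_\lambda\Sigma Q_\lambda/s$. So $R_B=-s\,u^\top\dot Gu$ with $u=(0,\beta)$.

Changing the sign of column $j$ of $Y$ preserves the law of $Y$. It changes the sign of $(Q_\lambda\Sigma Q_\lambda)_{jl}$ for every $l\ne j$. These entries therefore have mean zero, and
$$
\mathbb ER_B=-s\sum_j\beta_j^2\,\dot g_j .
$$

Put $z=(\dot m_j)_{j\le p}$. Differentiating (6), with $c=1$, gives
$$
-\frac{z_j}{r_j^2}=\frac{\Sigma_{jj}}s-\sum_i\frac{S_{ij}(Sz)_i}{(\lambda+(Sr)_i)^2}.
$$
After multiplication by $-r_j$, this says $Az=-\Sigma r/s$.

To invert $A$, write $A\operatorname{diag}(r)=I-P$. The matrix $P$ is nonnegative, and by (1) its $j$-th row sum is
$$
\sum_i\frac{S_{ij}r_j(Sr)_i}{(\lambda+(Sr)_i)^2}\le1-r_j<1.
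$$
So $A$ is invertible, and $\bar R_B=-s\sum_j\beta_j^2\dot m_j$. Now (4) and (3) give
$$
|\mathbb ER_B-\bar R_B|\le8s\|\beta\|^2\sqrt{v(1+Nv)},\qquad \|\nabla R_B\|\le2s\|\beta\|^2\sqrt v. \tag{8}
$$

**Conclusion.** Since $Nv=s/\lambda$, Gaussian concentration turns (7) and (8) into the two bounds of Theorem 1. For the last assertion take $\xi=2\sqrt{\log n}$. As $N\ge n$, the condition $\lambda_n\ge4s/N$ holds for large $n$. Both errors are then $O(n^{(3\alpha-1)/2}\sqrt{\log n})$ outside an event of probability at most $4n^{-2}$. The Borel–Cantelli lemma finishes the proof. ∎

**Remark.** For the heterogeneous and dependent designs of [1], the matrix $\tilde UXU^\top$ has independent Gaussian entries, where the orthogonal matrices $\tilde U,U$ diagonalize the covariances. The map $(X,\beta)\mapsto(\tilde UXU^\top,U\beta)$ conjugates both $W$ and $\Sigma=\mathbb EW$ by $U$, so it preserves both risks. Theorem 1 therefore covers those designs too.

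## 3. The zero pattern

Theorems 9 and 14 of [1] describe $r$ as $\lambda\downarrow0$ with $S$ fixed. They are not needed for Theorem 1, but the equation $F(m)=\mathbf 1$ gives a short proof of both. Earlier, Krüger and Renfrew [14] determined from the zero pattern the total atom at zero of the limiting spectral measure and, when there is no atom, the degree of its singularity.

Take $t=0$. The diagonal blocks of $G$ are $\lambda(YY^\top+\lambda I)^{-1}$ and $Q_\lambda$. So each $G_{aa}$ is an average of functions $\lambda/(w+\lambda)$ with $w\ge0$. It follows that $m_a=\lim_k g_a^{(k)}$ is nondecreasing and concave in $\lambda$. Hence the limits $m^0=\lim_{\lambda\downarrow0}m$ and $r(0)$ exist, and
$$
r_j'(0):=\lim_{\lambda\downarrow0}r_j'(\lambda)=\lim_{\lambda\downarrow0}\frac{r_j(\lambda)-r_j(0)}\lambda\in[0,\infty].
$$

Let $\Gamma$ be the bipartite graph that joins row $i$ to column $j$ when $S_{ij}>0$. Call a vertex *avoidable* if some maximum matching misses it. Let $\mathcal J$ be the set of avoidable columns, and let $\mathcal I$ be the set of their neighbours. Deleting $\mathcal I\cup\mathcal J$ leaves the *residual graph*. The *switching condition* says that some row of the residual graph is covered by every maximum matching of that graph.

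**Theorem 5** ([1]). *Let $S$ be any nonnegative matrix.*

*(a) $r_j(0)>0$ if and only if $j\in\mathcal J$.*

*(b) The vector $q=r'(0)$ is finite if and only if the switching condition fails.*

*(c) In that case $(q_k)_{k\notin\mathcal J}$ is the unique positive solution of*
$$
1=\sum_{i\notin\mathcal I}\frac{S_{ik}q_k}{1+\sum_{l\notin\mathcal J}S_{il}q_l}\qquad(k\notin\mathcal J), \tag{9}
$$
*and*
$$
\frac{q_j}{r_j(0)}=\sum_{i\in\mathcal I}\frac{S_{ij}r_j(0)\,(1+(Sq)_i)}{(Sr(0))_i^2}\qquad(j\in\mathcal J). \tag{10}
$$

We use the Birkhoff–von Neumann theorem in the following form [15, §7.1]. If nonnegative edge weights on a finite bipartite graph sum to at most $1$ at each vertex, then some random matching contains each edge with probability equal to its weight. The argument below is in the spirit of zero-temperature limits of monomer–dimer models [16].

*Proof of (a).* Give the edge $ij$ the weight $x_{ij}=S_{ij}m_im_j/\lambda$. The equation $F(m)=\mathbf 1$ becomes
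$$
m_a+\sum_{e\ni a}x_e=1. \tag{11}
$$
Let $\lambda\downarrow0$ along a sequence on which $x\to x^0$. Choose a random matching $\mathbf M$ with edge probabilities $x^0$. By (11), it misses $a$ with probability $m_a^0$.

For any matching $M$, define
$$
\pi(M):=\prod_{e\in M}x_e\prod_{a\text{ missed by }M}m_a=\lambda^{-|M|}\prod_{ij\in M}S_{ij}\prod_{\text{all }a}m_a .
$$
Then $\pi(M)\le1$, and $\pi(M')/\pi(M)$ is a positive constant times $\lambda^{|M|-|M'|}$.

Suppose that $\mathbb P(\mathbf M=M)>0$. Every factor in the definition of $\pi(M)$ then has a positive limit. So $M$ is maximum, since a larger $M'$ would have $\pi(M')\to\infty$. Thus $m_a^0>0$ implies that $a$ is avoidable.

The same ratio shows that $\pi(M')$ has a positive limit for every maximum matching $M'$. Thus every avoidable vertex has $m_a^0>0$. This proves (a), for rows as well as columns. It also shows that $x_e^0>0$ on every edge of every maximum matching.

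*Proof of (b).* Write $S_{ji}=S_{ij}$, so that $\lambda/m_a=\lambda+\sum_{b\sim a}S_{ab}m_b$. If $a$ has an avoidable neighbour, then $m_a/\lambda$ has a finite positive limit, and so $a$ is not avoidable. Otherwise $m_a/\lambda\to\infty$.

Partition the vertices into the avoidable ones $\mathcal A$, their neighbours $\mathcal B$, and the rest $\mathcal C$. This is the Dulmage–Mendelsohn partition [17]; we derive the properties we need.

If $ab$ is an edge with $a\in\mathcal B$ and $b\notin\mathcal A$, then $x_{ab}=S_{ab}(m_a/\lambda)m_b\to0$. Such an edge lies in no maximum matching. Every maximum matching covers $\mathcal B\cup\mathcal C$, so it matches $\mathcal B$ into $\mathcal A$ and $\mathcal C$ with itself. In particular, $\mathcal C$ has as many rows as columns.

Every maximum matching of $\Gamma$ thus consists of a matching of $\mathcal I$ into $\mathcal J$ and a matching of the residual graph. Replacing the second part by any other residual matching gives a matching of $\Gamma$. So the maximum residual matchings are exactly the restrictions of the maximum matchings of $\Gamma$. The switching condition therefore says that some row outside $\mathcal I$ is not avoidable. Equivalently, $\mathcal C\ne\emptyset$.

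If $\mathcal C\ne\emptyset$, it contains a column $k$. Then $r_k(0)=0$ and $r_k/\lambda\to\infty$, so $q_k=\infty$.

If $\mathcal C=\emptyset$, every column $k\notin\mathcal J$ lies in $\mathcal B$, so $0<q_k<\infty$. Sum (11) over $\mathcal J$ and subtract its sum over $\mathcal I$. Since $\mathcal I\subseteq\mathcal B$,
$$
\sum_{j\in\mathcal J}r_j=|\mathcal J|-|\mathcal I|+\sum_{i\in\mathcal I}\Big(m_i+\sum_{k\notin\mathcal J}\frac{S_{ik}m_im_k}\lambda\Big)=|\mathcal J|-|\mathcal I|+O(\lambda).
$$
Each $r_j$ is nondecreasing, so $r_j(\lambda)-r_j(0)=O(\lambda)$ for $j\in\mathcal J$. Thus $q$ is finite.

*Proof of (c).* By (a), $(Sr(0))_i>0$ exactly when $i\in\mathcal I$. For $k\notin\mathcal J$, let $\lambda\downarrow0$ in (1). The term $r_k$ and the terms with $i\in\mathcal I$ vanish, and the others give (9). For $j\in\mathcal J$, differentiate
$$
\frac1{r_j}=1+\sum_{i\in\mathcal I}\frac{S_{ij}}{\lambda+(Sr)_i},
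$$
multiply by $-r_j$, and let $\lambda\downarrow0$. This gives (10).

Finally, let $q,\tilde q$ be distinct positive solutions of (9). After exchanging them if necessary, $\rho=\max_l\tilde q_l/q_l>1$. At an index $k$ attaining this maximum,
$$
1\ge\sum_{i\notin\mathcal I}\frac{\rho S_{ik}q_k}{1+\rho\sum_{l\notin\mathcal J}S_{il}q_l}>\sum_{i\notin\mathcal I}\frac{S_{ik}q_k}{1+\sum_{l\notin\mathcal J}S_{il}q_l}=1,
$$
which is a contradiction. ∎
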